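# The orbifold fundamental groups of Noether–Horikawa surfaces of type N

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Horikawa ([Ho]) showed that the minimal surfaces of general type with $K^2=2p_g-4=8k$ form two deformation types, C and N, according to whether the branch curve of the canonical map is connected or not. For even $k$ the two types were recently shown to be diffeomorphic, and even symplectomorphic ([A-K], [A-A-K]). This article concerns the singular members of type N.

Put $m=k+1\ge2$. By a *surface of type N* we mean a double cover $X$ of $\mathbb F_{2m}$ branched on the negative section and on a 5-section disjoint from it, with simple singularities. For $k\ge2$ these are exactly the canonical models of type N. For $k=1$ the canonical model contracts one more $(-2)$-curve, which we keep, as in [C-M]. We write $X^\#$ for the smooth locus and $G(X)=\pi_1(X^\#)$ for the orbifold fundamental group.

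Persson ([Per]) constructed, for each $k$, such a surface with maximal Picard number. Catanese and Manfredini ([C-M]) proved that its group is $\mathbb Z_4\oplus\mathbb Z_2$ for $k$ even and $\mathbb Z_4\oplus\mathbb Z_4$ for $k$ odd. They were looking for $SO(3)$-representations of virtual dimension zero, in order to apply Kronheimer's method ([Kr]), and stated without proof that for even $k$ Persson's surfaces have none. We know of no later determination of these groups for other surfaces of type N.

We show that the group need not be finite, even for maximal Picard number, and that infinitely many groups occur. We also show that its abelian and two-dimensional quotients behave, on *every* surface of type N, much as they do on Persson's.

For $n\ge1$ consider the triangle group
$$\Delta_n=\langle p,q,r\mid p^{4n}=q^4=r^{4n}=pqr=1\rangle$$
and its abelianization $\theta:\Delta_n\to\mathbb Z_{4n}\oplus\mathbb Z_4$, with $\theta(p)=(1,0)$, $\theta(q)=(0,1)$. Let $W_n=(\Delta_n\times\Delta_n)\rtimes\langle\sigma\rangle$, where the involution $\sigma$ exchanges the factors, and set
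$$\Gamma_n=\{(g_1,g_2)\sigma^j\in W_n\mid \theta(g_1)+\theta(g_2)=(0,2j)\}.$$

**Theorem 1.** *For every $k\ge1$ the surface*
$$X_m:\quad w^2=y\,\bigl(y^2-(u^{2m}+1)^2\bigr)\bigl(y^2-(u^{2m}-1)^2\bigr)$$
*is of type N, with $K^2=8k$ and maximal Picard number. Its group is $G(X_m)=\Gamma_m/\langle\langle(p^4,r^4)\rangle\rangle$, and there is an exact sequence*
$$1\to\mathbb Z_m\to G(X_m)\to\Gamma_1\to1 .$$
*Here $\Gamma_1$ contains the product of two surface groups of genus 3 as a normal subgroup of index 32, and $\mathbb Z_m$ is the largest finite normal subgroup of $G(X_m)$. In particular these groups are infinite and pairwise non isomorphic.*

**Theorem 2.** *Let $X$ be any surface of type N with $K^2=8k$, and let $G=G(X)$.*

1. *$G$ is generated by four elements, and its subgroups of index at most 2 have finite abelianization. No prime greater than 31 divides $|G^{ab}|$, and $|210\cdot G^{ab}|<275$. Hence $|G^{ab}|<275\cdot210^4$, independently of $k$.*
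2. *A representation $G\to PGL_2(\mathbb C)$ whose image has reductive Zariski closure has finite image. There are only finitely many conjugacy classes of representations $G\to SO(3)$.*
3. *Every representation $G\to SO(3)$ has virtual dimension at most $2-4k$, so never zero.*

Thus the search undertaken in [C-M] fails on all surfaces of type N. Parts 1 and 2 also distinguish the two deformation types. The quotient of a product of hyperelliptic curves of genera $2$ and $2k+1$ by the diagonal involution is of type C. Its group has abelianization $\mathbb Z_2^{4k+7}$ and maps onto a cocompact Fuchsian group.

Characters of $G$ are torsion sections of a genus 2 Jacobian, so the existence of some absolute bound for $|G^{ab}|$ also follows from the uniform boundedness theorem of Looper and Yap ([L-Y], see also [G-G]). What we add on this point is the explicit bounds. We do not claim that they are optimal, and we do not obtain the complete list of the groups $G(X)$.

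Both theorems come from the negative section $\Sigma$. Contracting it in $X_m$ gives a quotient of a product of curves. Putting it back makes $p^4$ and $r^4$ central, which reduces $\Delta_m$ to $\Delta_1$ and leaves a cyclic kernel. On an arbitrary $X$, every period map is constant along $\Sigma$, and this will force it to be constant. The same section bounds the number of twisted 2-forms, so a large $G^{ab}$ would require more singularities than the Picard number allows.

Section two describes the surfaces. In section three we prove Theorem 1. Section four treats representations, and section five contains the numerical part of Theorem 2.

## 2. The configuration.

A surface of type N has an affine equation
$$w^2=y^5+f_1(u)y^4+\dots+f_5(u),\qquad \deg f_i\le 2mi .$$
The coordinate $u$ gives a genus 2 fibration with general fibre $F$, and all its fibres are reduced and irreducible. Their points at infinity form a section $\Sigma\subset X^\#$. We denote the covering involution by $\iota$. The formulae for double covers give
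$$\Sigma^2=-m,\qquad K_X=2\Sigma+(3m-2)F,\qquad\chi(\mathcal O_X)=4m-1 .$$
The minimal resolution is regular, with Euler number $40m-4$ and $h^{1,1}=32m-2$.

Let $\mu_x$ be the Milnor number of a singular point $x\in X$. The exceptional curves, $\Sigma$ and $F$ are independent, so
$$\sum_x\mu_x\le32m-4,\tag{1}$$
and equality implies maximal Picard number.

Put $\nu_x=1$ if $x$ is of type $A$, and $\nu_x=2$ otherwise. The fibre through $x$ is singular, and if it has a node at $x$ then $x$ is of type $A$. So the fibre has Milnor number at least $\nu_x$ at $x$, and $x$ raises the Euler number of the resolved fibre by at least $\mu_x+\nu_x$. Therefore
$$\sum_x(\mu_x+\nu_x)\le(40m-4)+4=40m.\tag{2}$$

The 5-section of $X_m$ is the pull back, under $v=u^{2m}$, of the five lines
$$y=0,\qquad y=\pm(v+1),\qquad y=\pm(v-1).$$
They have a triple point over each of $v=\pm1$, two nodes over each of $v=0,\infty$, and no other intersection. Hence $X_m$ has $4m$ points $D_4$ and four points $A_{4m-1}$. It is of type N, and equality holds in (1).

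The last four lines are the inverse image, under squaring of the coordinates, of a conic inscribed in the coordinate triangle. Such curves are a known source of large Picard numbers ([Per], [B-L]). We use the conic to identify the plane with a symmetric square.

Let $\bar X\subset\mathbb P(1,1,2m,5m)$ be the normal surface obtained by contracting $\Sigma\subset X_m$ to the point $o=\{u_0=u_1=0\}$, where $u=u_1/u_0$. Consider the smooth curve
$$C=\{a^{4m}+b^4=c^{4m}\}\subset\mathbb P(1,m,1),$$
and on $C\times C$ put
$$u_0=c_1c_2,\quad u_1=a_1a_2,\quad y=(b_1b_2)^2,\quad w=b_1b_2\bigl((a_1c_2)^{4m}-(a_2c_1)^{4m}\bigr).$$
These are sections of powers of an ample line bundle, without common zeros. In the chart $c_1=c_2=1$, with $\alpha_i=a_i^{4m}$, we have $v^2=\alpha_1\alpha_2$ and $y^2=(1-\alpha_1)(1-\alpha_2)$. Hence
$$\bigl(y^2-(v+1)^2\bigr)\bigl(y^2-(v-1)^2\bigr)=(y^2-v^2-1)^2-4v^2=(\alpha_1-\alpha_2)^2 ,$$
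and we obtain a finite morphism $\Phi:C\times C\to\bar X$.

A general point $(u,y,w)$ determines the unordered pair $\{\alpha_1,\alpha_2\}$. Once the pair is ordered, $b_1b_2$ is determined, and each of the $16m$ choices of $(a_1,b_1)$ determines $(a_2,b_2)$. So $\deg\Phi=32m$.

## 3. Fundamental groups.

**Step 1.**
Let $X$ be any surface of type N, and let $U\subset\mathbb P^1$ be the set of regular values. The section $\Sigma$ identifies the fundamental group of the inverse image of $U$ with $\pi_1(F)\rtimes\pi_1(U)$. Adding the singular fibres, less the singular points of $X$, kills their meridians. These can be taken in $\Sigma$, and they normally generate $\pi_1(U)$.

Hence *$G(X)$ is the largest quotient of $\pi_1(F)$ on which the monodromy acts trivially*. In particular it has four generators, and $\iota$ acts as $-1$ on its abelianization.

**Step 2.**
We return to $X_m$, and follow the usual method for mixed quotients of products of curves (see [Fr]). The group $M=\mathbb Z_{4m}\oplus\mathbb Z_4$ acts on $C$ by multiplying $a$ and $b$ by roots of unity. The quotient map is $\alpha=(a/c)^{4m}$, with local monodromies $(1,0)$, $(0,1)$, $(-1,-1)$ at $0,1,\infty$. Thus $C=\mathbb D/\ker\theta$, where $\mathbb D$ is the disc on which $\Delta_m$ acts.

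The group $H=\Gamma_m/(\ker\theta\times\ker\theta)$ has order $32m$ and acts faithfully on $C\times C$. An element $(g_1,g_2)\sigma^j$ preserves $a_1a_2$, and multiplies both $b_1b_2$ and $\alpha_1-\alpha_2$ by $(-1)^j$. So $\Phi$ is invariant, and comparing degrees gives
$$\bar X=(C\times C)/H=\mathbb D^2/\Gamma_m .$$
(As a check, $C$ has genus $6m-3$, and both sides have orbifold Euler number $(3m-2)^2/2m$.)

A nontrivial element of $H$ with $j=0$ acts nontrivially on both factors, so it has finitely many fixed points. An element with $j=1$ has square $((0,2),(0,2))$, so the same is true for it. Therefore $\Gamma_m$ acts freely off a discrete subset of $\mathbb D^2$, whose image is the singular set of $\bar X$. We conclude that
$$\pi_1(X_m^\#\setminus\Sigma)=\Gamma_m .$$

**Step 3.**
Adding $\Sigma$ kills its meridian. The link of $o$ is a circle bundle over the sphere $\Sigma$, so this meridian generates the local fundamental group at $o$. That group is the stabilizer of a point of $\mathbb D^2$ over $o$.

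The points with $\alpha_1=0$, $\alpha_2=\infty$ map to $o$. We may therefore take the point whose coordinates are the fixed points of $p$ and of $r$. Its stabilizer in $\Gamma_m$ consists of the $(p^i,r^l)$ with $(i-l,-l)=0$ in $M$, and is generated by $(p^4,r^4)$. Hence
$$G(X_m)=\Gamma_m/\mathcal N,\qquad\mathcal N=\langle\langle(p^4,r^4)\rangle\rangle .$$

**Step 4.**
Since $\theta(p)$ and $\theta(r)$ generate $M$, we have $W_m=\Gamma_m\cdot(\langle p\rangle\times\langle r\rangle)$. The second factor centralizes $(p^4,r^4)$, so $\mathcal N$ is normal in $W_m$. It is thus the normal closure of $(p^4,r^4)$ and $(r^4,p^4)$ in $\Delta_m\times\Delta_m$.

Modulo $\mathcal N$ we have $(p^4,1)=(1,r^{-4})$, so this element commutes with both factors. The same holds for $(r^4,1)=(1,p^{-4})$. Let $E$ be the quotient of $\Delta_m$ obtained by making $P=p^4$ and $R=r^4$ central. Then
$$(\Delta_m\times\Delta_m)/\mathcal N=(E\times E)/\langle(P,R),(R,P)\rangle .$$

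We claim that $\langle P,R\rangle\cong\mathbb Z_m^2$ in $E$. Let $\mathcal F$ be the free group on $p,q$, put $r=(pq)^{-1}$, and let $\mathcal K$ be the normal closure of $p^4,q^4,r^4$, so that $\mathcal F/\mathcal K=\Delta_1$. Hopf's exact sequence reads
$$0\to H_2(\Delta_1,\mathbb Z)\to\mathcal K/[\mathcal F,\mathcal K]\to\mathbb Z^2\to\Delta_1^{ab}\to0 .$$
The first group has rank one, since $\Delta_1$ is a cocompact Fuchsian group, and the last is finite. So $\mathcal K/[\mathcal F,\mathcal K]$ has rank three, and is free abelian on $p^4,q^4,r^4$. As $E$ is the quotient of $\mathcal F/[\mathcal F,\mathcal K]$ by the central elements $q^4,P^m,R^m$, the claim follows.

Consequently the kernel of $W_m/\mathcal N\to W_1$ is $\mathbb Z_m^2$, with basis $(P,1)$, $(R,1)$. Now $\theta(P^iR^l)=(4i-4l,0)$. So the kernel meets $\Gamma_m/\mathcal N$ in the cyclic group of order $m$ generated by $(PR,1)$. The image of $\Gamma_m$ is $\Gamma_1$, because any lift to $W_m$ of an element of $\Gamma_1$ can be moved into $\Gamma_m$ by a power of $(p^4,1)$. This gives the exact sequence of Theorem 1.

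In $\Delta_1$ the subgroup $\Pi=\ker\theta$ is the fundamental group of the Fermat quartic, and $\Pi\times\Pi$ is normal of index 32 in $\Gamma_1$. A finite normal subgroup of $\Gamma_1$ meets the torsion free group $\Pi\times\Pi$ trivially, and hence centralizes it. The centralizer of $\Pi\times\Pi$ in $\mathrm{Aut}(\mathbb D^2)$ is trivial. So $\mathbb Z_m$ is the largest finite normal subgroup of $G(X_m)$, and Theorem 1 is proved.

## 4. Representations.

From now on $X$ is any surface of type N, $G=G(X)$, and $\tilde X$ is the universal cover of $X^\#$. We use two observations.

(a) *Let $\omega$ be a closed $\iota$-invariant real 2-form on the orbifold $X$, with $\omega\wedge\omega=0$ and $\omega|_\Sigma=0$. Then $\int_F\omega=0$.*

Indeed, the invariant part of $H^2(X,\mathbb R)$ is $H^2(\mathbb F_{2m},\mathbb R)$, which is spanned by $\Sigma$ and $F$. The classes in it orthogonal to $\Sigma$ are the multiples of $\Sigma+mF$, whose square is $m>0$. So $[\omega]=0$.

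(b) *A holomorphic function on $\tilde X$ which is constant on each lift of each smooth fibre is constant.*

Indeed, it is constant on a lift of $\Sigma$, which is a compact rational curve. The lifts of smooth fibres meeting this curve fill an open set.

**Step 5.** *Subgroups of index at most 2 have finite abelianization.*

Let $Y\to X$ be the normal cover defined by such a subgroup. It has quotient singularities. If the abelianization is infinite, a resolution of $Y$ therefore carries a nonzero holomorphic 1-form $\eta$.

By Step 1 the involution $\iota$ lifts to $Y$. The lifts of $1$ and $\iota$ form a group of order at most 4, hence abelian, and we may take $\eta$ to be an eigenvector of this group. By Hartogs' theorem $\eta$ extends to the local uniformizing charts.

The semipositive form $i\eta\wedge\bar\eta$ descends to $X$ and satisfies the hypotheses of (a). So $\eta$ restricts to zero on the inverse images of the smooth fibres. Applying (b) to a primitive gives $\eta=0$, a contradiction.

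**Step 6.** *A holomorphic map $\varphi:\tilde X\to\mathbb D$ which is equivariant for a homomorphism $G\to\mathrm{Aut}(\mathbb D)$ is constant.*

Let $\varphi'$ be the composition of $\varphi$ with a lift of $\iota$. The pull backs of the canonical bundle of $\mathbb D$ descend to line bundles $D$ and $\iota^*D$ on $X^\#$. The Poincaré form gives a semipositive curvature form $\omega$ for $D$. By Hartogs' theorem and the maximum principle, $\omega$ extends to the local uniformizing charts. We normalize it so that
$$e:=\int_F\omega=\deg D|_F=\deg\iota^*D|_F ,$$
which is a nonnegative integer.

Both $\varphi$ and $\varphi'$ are constant on each lift of $\Sigma$. Hence $d\varphi\wedge d\varphi'$ is a section of $K_X\otimes D^{-1}\otimes\iota^*D^{-1}$ vanishing along $\Sigma$.

If this section is not identically zero, restricting it to a general fibre gives $2-2e\ge1$, so $e=0$. If it is identically zero, then $(\omega+\iota^*\omega)^2=0$, and (a) gives $e=0$ again. In both cases $\varphi$ is constant on each lift of each smooth fibre, and we conclude by (b).

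**Step 7.** *No representation $\rho:G\to PGL_2(\mathbb C)$ is Zariski dense.*

We use the theorem of Corlette and Simpson ([C-S], Theorem 2). Let $T$ be a smooth quasi-projective variety. A Zariski dense representation $\pi_1(T)\to SL_2(\mathbb C)$ with quasi-unipotent monodromy at infinity is pulled back from a Deligne–Mumford curve, necessarily hyperbolic, or from a polydisk Shimura stack. In both cases the target is uniformized by a product of discs, on which its fundamental group acts factor by factor with finite stabilizers.

Suppose that $\rho$ is Zariski dense. Let $T\to X^\#$ be the associated flat principal $PGL_2(\mathbb C)$-bundle. With Deligne's regular algebraic structure it is a smooth quasi-projective variety. We have
$$T=(\tilde X\times SL_2(\mathbb C))/\hat G,\qquad\hat G=G\times_{PGL_2(\mathbb C)}SL_2(\mathbb C).$$
So $\pi_1(T)=\hat G$, and this group has a Zariski dense representation in $SL_2(\mathbb C)$. A small loop at infinity of $T$ projects into a neighbourhood of a point of $X$. The local fundamental groups of $X$ are finite, so such a loop has finite order.

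The theorem therefore applies. As the representation has infinite image, we get a nonconstant equivariant holomorphic map $\tilde X\times SL_2(\mathbb C)\to\mathbb D$. By Liouville's theorem it does not depend on the second variable. In particular $-1\in\hat G$ acts trivially on $\mathbb D$, and we contradict Step 6.

We can now prove part 2 of Theorem 2. An infinite proper reductive subgroup of $PGL_2(\mathbb C)$ contains a torus with index at most 2. Such a closure is excluded by Step 5, and the whole group is excluded by Step 7.

In particular every $SO(3)$-representation has finite image. The trace functions thus take countably many values on the real algebraic set $\mathrm{Hom}(G,SO(3))$, and are constant on each of its finitely many components. Since the character determines the conjugacy class, there are finitely many classes.

**Remark:** part 2 does not extend to subgroups of index two. The elements of $G(X_m)$ with $j=0$ map onto the Fuchsian group $\Delta_1$.

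## 5. Calculations.

Let $I_x\subset SL_2(\mathbb C)$ be the local fundamental group at a singular point $x$. A unitary representation $\rho$ of $G$ of dimension $d$ defines a flat orbifold bundle $V_\rho$. Kawasaki's Riemann–Roch formula ([Ka]) gives
$$\chi(V_\rho)=d(4m-1)-\delta(\rho),\qquad\delta(\rho)=\sum_x\delta_x(\rho),\qquad\delta_x(\rho)=\frac1{|I_x|}\sum_{1\ne g\in I_x}\frac{d-\mathrm{tr}\,\rho(g)}{2-\mathrm{tr}\,g}.\tag{3}$$
At a point $A_{n-1}$, let $L$ be a character sending $\mathrm{diag}(\zeta,\zeta^{-1})$ to $\zeta^j$, where $\zeta=e^{2\pi i/n}$ and $0\le j<n$. The sum then takes the familiar value
$$\delta_x(L)=\frac{j(n-j)}{2n}\le\frac n8 .\tag{4}$$

**Step 8.** *The virtual dimension.*

Let $\rho:G\to SO(3)$, regarded as a complex representation of dimension 3. Its virtual dimension is $-(h^0-h^1+h^2_+)$, computed on the anti-self-duality complex of the flat orbifold connection. By Hodge theory this equals $-2\chi(V_\rho)$. We claim that
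$$\delta_x(\rho)\le(\mu_x+\nu_x)/4 .$$

If $I_x$ is cyclic of order $n$, then $\rho|_{I_x}=1\oplus L\oplus L^{-1}$. So (4) gives $\delta_x\le n/4$, as required.

Otherwise $I_x/\pm1$ acts on the sphere with three orbits of poles. Their stabilizers have orders $n_1,n_2,n_3$, where
$$\sum n_i=\mu_x+2,\qquad\sum1/n_i=1+4/|I_x| .$$
Let $\delta_i\le2n_i/4$ be the expression (3) for the corresponding cyclic subgroup of $I_x$, of order $2n_i$. Let $\tau\ge0$ be the summand of (3) for $g=-1$. Every $g\ne\pm1$ fixes exactly two poles, whence
$$\delta_x=\frac12\sum\delta_i+\tau\Bigl(\frac1{|I_x|}-\sum\frac1{4n_i}\Bigr)=\frac12\sum\delta_i-\frac\tau4\le\frac{\mu_x+2}4 .$$

This proves the claim. By (2) we get $\delta(\rho)\le10m$, so $\chi(V_\rho)\ge2m-3=2k-1$. Part 3 of Theorem 2 follows.

**Step 9.** *A lower bound for $\delta$.*

The group $A=\mathrm{Hom}(G,\mathbb C^*)\cong G^{ab}$ is finite by Step 5. By Step 1 it embeds in $\mathrm{Pic}^0(F)$ for every smooth fibre $F$. Take $F$ general and put $\infty=F\cap\Sigma$, so that $K_F=2\infty$. Let $S\subset A$ be the set of characters whose restriction is $\mathcal O_F(z-\infty)$ for some $z\in F$.

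For $L\ne1$, Serre duality and (3) give
$$h^0(K_X\otimes V_L)\ge\chi(K_X\otimes V_L)=4m-1-\delta(L).$$
On $F$ the bundle $K_F\otimes L$ has a single section, up to scalars. It vanishes simply at $\infty$ if $L\in S$, and does not vanish there otherwise. Moreover $V_L$ is trivial on $\Sigma$.

Hence, if $L\notin S$, restriction embeds $H^0(K_X\otimes V_L)$ in $H^0(\Sigma,K_X)$, which has dimension $m-1$. If $L\in S$, every section vanishes along $\Sigma$, and we get an embedding in $H^0(\Sigma,K_X-\Sigma)$, which has dimension $2m-1$. Thus $\delta(L)\ge3m$ in the first case and $\delta(L)\ge2m$ in the second.

For a subgroup $B\subset A$, put $s=|S\cap B|$. Summing over $B$ gives
$$\sum_{L\in B}\delta(L)\ge m\,(3|B|-2-s).\tag{5}$$

The set $S\cap B$ is closed under inversion. Let $t\le6$ be the number of its elements of order at most 2, which correspond to Weierstrass points. Among the $s(s+1)/2$ unordered pairs from $S\cap B$, repetitions allowed, exactly $(s+t)/2$ have trivial product. The others have distinct products, since a non canonical effective divisor of degree 2 on $F$ does not move. So $(s^2-t)/2\le|B|-1$, that is,
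$$s^2\le2|B|-2+t.\tag{6}$$

**Step 10.** *An upper bound for $\delta$.*

We average the local terms over $B$, as is done for elliptic surfaces in [Mi]. If $B$ restricts at a point $A_{n-1}$ to a group of order $e$, then (4) shows that the mean of $\delta_x$ over $B$ is
$$\frac n{12}\Bigl(1-\frac1{e^2}\Bigr).\tag{7}$$
At points of type $D$ or $E$, the character group of $I_x$ has order at most 4.

First let $B$ have prime order $\ell\ge5$. Only points $A_{n-1}$ with $\ell\mid n$ contribute. There $n\le\mu_x\ell/(\ell-1)$, so the mean is at most $\mu_x(\ell+1)/12\ell$. By (1) and (5),
$$3\ell-2-s<\tfrac83(\ell+1),\qquad\text{that is,}\qquad\ell<14+3s .$$
Here $t=1$ and $s$ is odd. So (6) gives $s^2<27+6s$, whence $s\le7$ and $\ell\le31$.

Next let $B$ be the subgroup of 210-th powers in $A$. We claim that the mean of $\delta_x$ is at most $\mu_x/11$ at every singular point.

* At $A_{n-1}$ with $n\ge11$, the number (7) is at most $(n^2-1)/12n\le(n-1)/11$.
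* At $A_{n-1}$ with $n\le10$, it vanishes unless $n=4,8,9$. In these cases it is at most $1/4$, $5/8$, $2/3$ respectively, and each is less than $(n-1)/11$.
* At points of type $D$ or $E$, the only nontrivial character that can survive is the one of order 2 at $D_n$, with $n\ge5$ odd. The elements outside its kernel have trace zero, so $\delta_x=1/2$. The mean is at most $1/4$.

By (1) and (5),
$$3|B|-2-s<\tfrac{32}{11}|B|,\qquad\text{that is,}\qquad|B|<11(s+2).$$
Then (6) gives $s^2<22s+48$, whence $s\le23$ and $|B|<275$. Since $A$ has four generators, $|A/B|\le210^4$. This completes the proof of Theorem 2.

**Remark:** the optimal bound for $|G^{ab}|$ is at least 81. By [O-S], the reflection group $G_{32}$ has basic invariants $f_2,\dots,f_5$, of degrees $12,18,24,30$, such that the discriminant of $y^5+f_2y^3+\dots+f_5$ is the cube of the equation of its 40 mirrors. Restricting them to a general line of $\mathbb P^3$ gives a surface of type N with $m=3$ and 40 points $A_2$. All its local monodromies are cubes of Dehn twists, so by Step 1 its group maps onto $H_1(F,\mathbb Z_3)=\mathbb Z_3^4$.
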